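\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{thmintro}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title[Commuting tuples and solvability]{Commuting tuples, subgroup counts and solvability of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60, 20D10, 20E45}
\maketitle

\begin{abstract}
We construct a solvable and a non-solvable finite group with the same number of abelian subgroups of each isomorphism type. In particular, the numbers of commuting $n$-tuples, for all $n$ together, do not determine solvability. Piwek's answer to Thompson's problem is the corresponding statement for cyclic subgroups.

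Commutativity can be replaced by any group law, provided that we do not count subgroups which map onto the dihedral group of order $14$. Moreover, outside an arbitrarily small proportion of the elements, the conjugacy classes of the two groups can be matched so that centralizers are isomorphic.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $K$ be a finite group. For a finite group $T$, denote by $n_T(K)$ the number of subgroups of $K$ isomorphic to $T$. The function $T\mapsto n_T(K)$ obviously determines $K$. We ask what it says about $K$ when $T$ is confined to groups of a simple shape.

To know $n_T(K)$ for all cyclic $T$ is to know the number of elements of each order, the \emph{order type} of $K$. The order type determines whether $K$ is nilpotent, and in 1987 Thompson asked whether it determines solvability \cite[Problem 12.37]{Kou}. Piwek \cite{Piw} showed that it does not, and M\"uller \cite{Mul} gave a smaller example.

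The next case is that of abelian $T$. Here the information is equivalent to knowing $|\Hom(A,K)|$ for every finitely generated abelian group $A$. Besides the order type, it includes the number of conjugacy classes of elements of each order, and for every $n$ the number of commuting $n$-tuples. These tuples arise when one iterates the extended quotient (or inertia) construction
\[
Z\;\longmapsto\;\{(z,g)\in Z\times K : gz=z\}
\]
on $K$-sets, starting from a point. They are studied in \cite{HKR,LeSh}, among other places. The first of these numbers already bears on solvability: if more than $3/40$ of all pairs commute, then $K$ is solvable or is the product of $A_5$ with an abelian group \cite{GuRo}. This leads to the higher form of Thompson's problem:
\begin{center}
\emph{Do the numbers $|\Hom(A,K)|$, with $A$ abelian, determine whether $K$ is solvable?}
\end{center}
We know of no earlier answer, even if $A$ only runs through the groups $\Z^n$.

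The answer is no, and it remains so for much larger classes of groups $A$. By a \emph{law} we mean a non-trivial element $w$ of a free group. A group satisfies $w$ if every substitution of its elements in $w$ gives $1$. Let $D_{14}$ be the dihedral group of order $14$.

\begin{thmintro}\label{thm:1}
Let $w$ be a law. There are a non-solvable finite group $G$ and a solvable group $H$ of the same order, with the following properties.
\begin{itemize}
\item[{\rm (1)}] $n_T(G)=n_T(H)$ for every finite group $T$ whose Sylow subgroups satisfy $w$ and which does not map onto $D_{14}$.
\item[{\rm (2)}] $|\Hom(A,G)|=|\Hom(A,H)|$ for every finitely generated group $A$ which satisfies $w$ and does not map onto $D_{14}$.
\end{itemize}
In particular, for $w=[x,y]$ the groups $G$ and $H$ have equally many abelian subgroups of each isomorphism type, and equally many commuting $n$-tuples for each $n$.
\end{thmintro}

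\noindent Some comments are in order.

\noindent $\bullet$ For any given $d$, a single pair $(G,H)$ works for all nilpotent groups $T$ and all groups $T$ of odd order, of derived length at most $d$.

\noindent $\bullet$ Some restriction on $T$ is necessary, as $T=H$ shows. We do not know whether the restriction concerning $D_{14}$ can be removed.

\noindent $\bullet$ The only non-abelian composition factor of $G$ is $\PSL_2(7)$. The proof needs no computer, and it does not use the examples of \cite{Piw,Mul}.

\medskip
\noindent\emph{Outline of the proof.}
\begin{itemize}
\item Step 1: We exhibit two groups of order $21168$, just one of them solvable. They receive equally many homomorphisms from each relevant $T$ with cyclic Sylow subgroups, unless the Sylow $2$-subgroup of $T$ has order $2$ or $4$.
\item Step 2: We remove these exceptions by multiplying both groups with solvable direct factors. Balancing multiplicative invariants by direct factors is the method of \cite{Piw}. Our factors come from a family that realizes every possible ratio.
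\item Step 3: We repeatedly replace both groups by Gasch\"utz covers $F/[R,R]R^p$, with $F$ free. Each cover forces the subgroups which distinguish the two sides to have Sylow subgroups closer to free. Eventually these violate $w$.
\end{itemize}

\medskip
Section \ref{sec:classes} relates our groups to a question of A.~R.~Camina and R.~D.~Camina \cite[\S 3.2]{CaCa}: do the conjugacy class sizes, with their multiplicities, determine solvability? Navarro \cite{Nav} showed that the class sizes without multiplicities do not. We do not settle the question with multiplicities, but we can match the classes of almost all elements. Write $K^\circ$ for the set of elements of $K$ whose order is divisible by $42^3$.

\begin{thmintro}\label{thm:2}
Let $\varepsilon>0$. The groups in Theorem \ref{thm:1} can be chosen so that, in addition:
\begin{itemize}
\item $|G^\circ|=|H^\circ|>(1-\varepsilon)|G|$.
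\item There is a bijection between the conjugacy classes in $G^\circ$ and those in $H^\circ$ such that, for $g$ and $g'$ in corresponding classes, some isomorphism $C_G(g)\to C_H(g')$ sends $g$ to $g'$.
\end{itemize}
\end{thmintro}

\section{Preliminaries}

We write $C_n$ for the cyclic group of order $n$ and $F_r$ for the free group of rank $r$. For $A$ finitely generated and $K$ finite, put $h(A,K)=|\Hom(A,K)|$, and let $e(A,K)$ be the number of epimorphisms $A\to K$. Then
\begin{align}
h(A,K\times K')&=h(A,K)\,h(A,K'), \label{eq:mult}\\
h(A,K)&=\sum\nolimits_T e(A,T)\,n_T(K), \label{eq:image}
\end{align}
where $T$ runs through the isomorphism types of finite groups.

Let $\cX$ be a class of finite groups that is closed under homomorphic images. We write $K\sim_\cX K'$ if $|K|=|K'|$ and $n_T(K)=n_T(K')$ for all $T\in\cX$.

\begin{lem}\label{lem:hom}
Suppose that $|K|=|K'|$.
\begin{enumerate}[\rm (a)]
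\item $K\sim_\cX K'$ if and only if $h(T,K)=h(T,K')$ for all $T\in\cX$.
\item If $K\sim_\cX K'$, then $K\times C\sim_\cX K'\times C$ for every finite group $C$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:image}, $h(T,K)$ is the sum of $|\Aut(T)|\,n_T(K)$ and of terms indexed by proper quotients of $T$. This gives one implication, and the other follows by induction on $|T|$.\\
(b) Combine (a) with \eqref{eq:mult}.
\end{proof}

Let $\cZ$ be the class of finite groups whose Sylow subgroups are all cyclic and which do not map onto $D_{14}$. It is closed under homomorphic images and contains the cyclic groups.

We will use the following classical results. For the first four see \cite{Rob}.
\begin{itemize}
\item (Nielsen--Schreier) A subgroup of index $i$ in $F_r$ is free of rank $1+(r-1)i$.
\item (Iwasawa) For every prime $p$, free groups are residually finite $p$-groups.
\item (Burnside) If a Sylow $p$-subgroup is central in its normalizer, then it has a normal complement. This applies to every cyclic Sylow $2$-subgroup.
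\item A finite $p$-group with only one subgroup of order $p$ is cyclic or generalized quaternion.
\item (Gasch\"utz \cite{Gas2}) Let $L\to S$ be an epimorphism of finite groups, where $L$ can be generated by $m$ elements. Then every generating $m$-tuple of $S$ lifts to a generating $m$-tuple of $L$.
\end{itemize}

\section{Two groups of order $21168$}

Let $B=C_7\rtimes C_3$ be the non-abelian group of order $21$. Its automorphism group is the Frobenius group $C_7\rtimes C_6$, in which all involutions are conjugate. Fix an involution $\beta\in\Aut(B)$. It inverts $C_7$, acts trivially on $B/C_7$, and its fixed points form a group of order $3$.

Let $\cT$ be the following set of eight pairs $(O,\theta)$, each consisting of a group of odd order and an automorphism with $\theta^2=1$:
\[
\begin{array}{c|cccccccc}
\text{type}&1&2&3&4&5&6&7&8\\ \hline
O&1&C_3&C_7&C_{21}&B&C_3&C_3\times C_7&B\\
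\theta&1&1&1&1&1&-1&(-1,1)&\beta
\end{array}
\]
For $a\geq1$ we form $O\rtimes_\theta C_{2^a}$, where a generator of $C_{2^a}$ acts as $\theta$. To a finite group $K$ we attach the vectors
\[
h_0(K)=\big(h(O,K)\big)_{(O,\theta)\in\cT},\qquad
h_a(K)=\big(h(O\rtimes_\theta C_{2^a},K)\big)_{(O,\theta)\in\cT}\quad(a\geq1).
\]
They lie in $\Q_{>0}^\cT$, a group under coordinatewise multiplication. For $a\geq 1$, the entry of $h_a(K)$ at $(O,\theta)$ counts the pairs
\begin{equation}\label{eq:pairs}
(\phi,t)\in\Hom(O,K)\times K\quad\text{with}\quad t^{2^a}=1,\quad t\phi(x)t^{-1}=\phi(\theta x)\quad(x\in O).
\end{equation}
Call $K$ \emph{admissible} if the odd part of its exponent divides $21$.

\begin{lem}\label{lem:types}
Let $K,K'$ be admissible groups of the same order, with $h_a(K)=h_a(K')$ for all $a\geq0$. Then $K\sim_\cZ K'$.
\end{lem}
\begin{proof}
Let $\cZ'$ consist of those $T\in\cZ$ for which the odd part of $|T|$ divides $21$. No other member of $\cZ$ embeds in an admissible group, so it suffices to prove that $K\sim_{\cZ'}K'$.

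By Burnside's theorem any $T\in\cZ'$ has the form $O\rtimes_\theta C_{2^a}$, where $|O|$ divides $21$ and $\theta$ has $2$-power order. Up to isomorphism, the only such pairs $(O,\theta)$ outside $\cT$ are
\[
(C_7,-1),\qquad (C_3\times C_7,(1,-1)),\qquad (C_3\times C_7,(-1,-1)).
\]
For these, $T$ would map onto $D_{14}$. Hence $h(T,K)=h(T,K')$ for all $T\in\cZ'$, and Lemma \ref{lem:hom}.a applies.
\end{proof}

Consider the groups
\[
\Gamma=\PGL_2(7),\qquad J=(B\times C_3)\rtimes\langle\tau\rangle,\qquad E=\F_8\rtimes B,
\]
of orders $336$, $126$ and $168$. Here $\tau$ is the involution $(\beta,-1)$, and $B$ acts on the additive group $\F_8$ as $\F_8^\times\rtimes\mathrm{Gal}(\F_8/\F_2)$. Put
\[
X=\Gamma\times C_3\times B,\qquad Y=J\times E.
\]
Both are admissible of order $21168$. The group $Y$ is solvable and $X$ is not.

\begin{prop}\label{prop:XY}
$h_a(X)=h_a(Y)$ for $a=0$ and for all $a\geq3$.
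\end{prop}
\begin{proof}
The numbers of elements of each order are as follows.
\[
\begin{array}{c|cccccccc}
\text{order}&1&2&3&4&6&7&8&21\\ \hline
\Gamma&1&49&56&42&56&48&84&0\\
J&1&21&44&0&42&6&0&12\\
E&1&7&56&0&56&48&0&0
\end{array}
\]
A homomorphism defined on $B$ is either injective or factors through $C_3$. Each of $\Gamma$ and $E$ has $8$ Sylow $7$-subgroups, with normalizers isomorphic to $\Aut(B)$ and to $B$, respectively. So each of them receives $8\cdot42=336$ embeddings of $B$. Together with the table this gives $h_0(\Gamma)=h_0(E)$. All elements of odd order in $J$ lie in $B\times C_3$, so $h_0(J)=h_0(C_3\times B)$. This proves the case $a=0$.

For $a\geq3$, the element $t$ in \eqref{eq:pairs} runs through all $2$-elements. We claim that the vectors $h_a$ are
\[
\begin{array}{c|cccccccc}
\text{type}&1&2&3&4&5&6&7&8\\ \hline
\Gamma&176&288&224&336&624&512&560&624\\
C_3&1&3&1&3&3&1&1&3\\
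J&22&108&28&126&234&64&70&234\\
B&1&15&7&21&57&1&7&15\\
E&8&120&56&168&456&8&56&120
\end{array}
\]

\emph{Types 1--4.} These count the elements whose order has odd part dividing $1$, $3$, $7$ and $21$, respectively.

\emph{Type 5.} The non-injective $\phi$ contribute the entry of type 2. In none of these groups does an involution centralize an element of order $7$, so an embedding $\phi$ allows only $t=1$. In the order of the rows, the numbers of embeddings are $336$, $0$, $42\cdot 3$, $42$ and $336$.

\emph{Type 6.} The trivial $\phi$ contributes the entry of type 1. In $\Gamma$ the normalizer of a subgroup of order $3$ is dihedral of order $12$, which adds $56\cdot6$. In $J$, the only elements of order $3$ conjugate to their inverses are the two in the direct factor $C_3$ of $B\times C_3$. They add $2\cdot21$. In $C_3$, $B$ and $E$ no element of order $3$ is conjugate to its inverse.

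\emph{Type 7.} If $\phi$ is non-trivial on $C_7$, then $t=1$ and hence $\phi$ is trivial on $C_3$. So we add the number of elements of order $7$ to the entry of type 6.

\emph{Type 8.} Again the non-injective $\phi$ contribute the entry of type 2. In $\Gamma$, the normalizer of a copy of $B$ maps isomorphically onto $\Aut(B)$. So each of the $336$ embeddings allows exactly one $t$. In $J$ all $21$ involutions are conjugate to $\tau$. An embedding $(\alpha,\lambda):B\to B\times C_3$ intertwines $\beta$ with $\tau$ if and only if $\alpha\in\Aut(B)$ commutes with $\beta$ and $\lambda$ is trivial. This adds $21\cdot6$. In $C_3$, $B$ and $E$ no element of order $7$ is conjugate to its inverse.

This proves the claim. We read off that $h_a(\Gamma)h_a(C_3)=8h_a(J)$ and $8h_a(B)=h_a(E)$. Hence $h_a(X)=h_a(Y)$.
\end{proof}

\section{Subgroups with cyclic Sylow subgroups}

It remains to correct the vectors $h_1$ and $h_2$. Let $N$ be a group of odd order and $v$ an automorphism of $N$ with $v^2=1$. Define $u(N,v)\in\Q_{>0}^\cT$ by
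\[
u(N,v)_{(O,\theta)}=[N:C_N(v)]\cdot\big|\{\phi\in\Hom(O,N):\phi\circ\theta=v\circ\phi\}\big|.
\]
Clearly $u(N\times N',(v,v'))=u(N,v)\,u(N',v')$.

From now on $N=(C_3\times C_7\times B)^7$. Let $V\subset\Aut(N)$ be the elementary abelian group of order $2^{21}$ whose generators each act on one direct factor, as $-1$ on a factor $C_3$ or $C_7$ and as $\beta$ on a factor $B$. We abbreviate $u(v)=u(N,v)$.

\begin{lem}\label{lem:span}
The vectors $u(v)$ with $v\in V$ span $\Q^\cT$.
\end{lem}
\begin{proof}
Consider the three functions on $\cT$
\[
f_1=\frac{u(C_3,-1)}{u(C_3,1)},\qquad f_2=\frac{u(C_7,-1)}{u(C_7,1)},\qquad f_3=\frac{u(B,\beta)}{u(B,1)}.
\]
The vectors $u(v)$ are exactly the products $u(1)f_1^if_2^jf_3^k$ with $0\leq i,j,k\leq7$. Direct counting gives
\[
f_1=(3,1,3,1,1,9,9,1),\qquad f_2=(7,7,1,1,7,7,1,7).
\]
These two functions separate all types except $2$, $5$ and $8$. At those types $f_3$ takes the distinct values $7\cdot\frac3{15}$, $7\cdot\frac3{57}$ and $7\cdot\frac9{15}$. By Lagrange interpolation, every function $\cT\to\Q$ is a polynomial of degree at most $7$ in $f_1,f_2,f_3$. Since $u(1)$ has no zero entry, the lemma follows.
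\end{proof}

\begin{lem}\label{lem:ratio}
Let $a\geq1$ and $q\in\Q_{>0}^\cT$. There are solvable admissible groups $W,W'$ of the same order such that
\[
h_a(W)=q\,h_a(W'),\qquad h_b(W)=h_b(W')\quad\text{for $b=0$ and for all $b>a$}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:mult}, the set of $q$ for which the lemma holds is closed under multiplication. Put $\mathbf 1=(1,\dots,1)$ and $q_i=(1-\frac in)\mathbf 1+\frac inq$. Then $q$ is the product of the ratios $q_{i+1}/q_i$ with $0\leq i<n$, and these tend uniformly to $\mathbf 1$ as $n\to\infty$. So it suffices to treat all $q$ in some neighbourhood of $\mathbf 1$.

By Lemma \ref{lem:span}, for $q$ close to $\mathbf 1$ the vector $q\sum_v u(v)$ is a linear combination of all the $u(v)$ with strictly positive rational coefficients. Clearing denominators, we obtain functions $\mu,\mu':V\to\Z_{>0}$ with
\begin{equation}\label{eq:mu}
\sum\nolimits_v\mu(v)u(v)=q\sum\nolimits_v\mu'(v)u(v).
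\end{equation}
Apply Lemma \ref{lem:app} to get $2$-groups $P,P'$ with epimorphisms $\rho,\rho'$ onto $V$. Put $W=N\rtimes P$ and $W'=N\rtimes P'$. These groups are solvable, admissible and of the same order. Furthermore $h_0(W)=h_0(N)=h_0(W')$.

Let $t\in P$. By Sylow's theorem in $N\langle t\rangle$, the $2$-elements in the coset $Nt$ are precisely the $N$-conjugates of $t$. There are $[N:C_N(t)]$ of them. Every homomorphism from a group of odd order to $W$ has its image in $N$. Therefore \eqref{eq:pairs} gives
\[
h_b(W)=\sum_{t\in P,\;t^{2^b}=1}u(\rho(t))\qquad(b\geq1),
\]
and likewise for $W'$. For $b>a$ every $t$ occurs, and both sums equal $\frac{|P|}{|V|}\sum_vu(v)$. For $b=a$ the sums are $c\sum_v\mu(v)u(v)$ and $c\sum_v\mu'(v)u(v)$, with the constant $c$ of Lemma \ref{lem:app}. Now use \eqref{eq:mu}.
\end{proof}

\begin{thm}\label{thm:base}
There are $\{2,3,7\}$-groups $K,K'$ with $K\sim_\cZ K'$, such that $K'$ is solvable and $K$ is the direct product of $\PGL_2(7)$ with a solvable group.
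\end{thm}
\begin{proof}
Apply Lemma \ref{lem:ratio} with $a=2$ and $q=h_2(Y)/h_2(X)$. By Proposition \ref{prop:XY}, the groups $X_1=X\times W$ and $Y_1=Y\times W'$ have the same vector $h_b$ for all $b\neq1$. Apply Lemma \ref{lem:ratio} once more, with $a=1$ and $q=h_1(Y_1)/h_1(X_1)$. Multiplying by the new factors gives admissible groups $K,K'$ of the same order for which all $h_b$ agree. Lemma \ref{lem:types} completes the proof.
\end{proof}

\section{Gasch\"utz covers}

Let $p$ be a prime and let $F_r\to K$ be an epimorphism onto a finite group, with kernel $R$. We call
\[
\pi:\widetilde K=F_r/[R,R]R^p\longrightarrow K
\]
a \emph{$p$-cover of rank $r$}. These extensions go back to Gasch\"utz \cite{Gas1}. By the Nielsen--Schreier formula, $\ker\pi$ is elementary abelian of order $p^{1+(r-1)|K|}$. Part (a) of the next lemma is well known.

\begin{lem}\label{lem:unique}
\begin{enumerate}[\rm (a)]
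\item Any two $p$-covers of the same rank of a finite group $S$ are isomorphic by a map which induces the identity on $S$.
\item For a subgroup $S\subset K$, the map $\pi^{-1}(S)\to S$ is a $p$-cover of rank $1+(r-1)[K:S]$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let the covers $\widetilde S_1,\widetilde S_2$ come from $\alpha_1,\alpha_2:F_m\to S$. The group $\widetilde S_2$ is generated by $m$ elements. By Gasch\"utz's lemma, $\alpha_1$ lifts to an epimorphism $F_m\to\widetilde S_2$. This lift sends $\ker\alpha_1$ into an elementary abelian $p$-group, so it factors through $\widetilde S_1$. The resulting epimorphism is bijective because $|\widetilde S_1|=|\widetilde S_2|$.\\
(b) The preimage of $S$ in $F_r$ is free of the stated rank, and it maps onto $S$ with kernel $R$.
\end{proof}

By a \emph{$p$-step} we mean an epimorphism that is isomorphic to $\pi|_T:T\to\pi(T)$, for some $p$-cover $\pi$ and some subgroup $T$ of its domain.

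\begin{lem}\label{lem:descent}
Let $|K|=|K'|$, and let $\widetilde K,\widetilde K'$ be $p$-covers of the same rank $r$. Then $|\widetilde K|=|\widetilde K'|$. If $n_T(\widetilde K)\neq n_T(\widetilde K')$, then there is a $p$-step $T\to S$ with $n_S(K)\neq n_S(K')$.
\end{lem}
\begin{proof}
The orders are equal by the formula for $|\ker\pi|$. For a subgroup $S$ of $K$ or $K'$, let $c(T,S)$ be the number of subgroups of the corresponding cover that are isomorphic to $T$ and have image $S$. These subgroups lie in the preimage of $S$, which is a $p$-cover of $S$ of rank $1+(r-1)|K|/|S|$. By Lemma \ref{lem:unique}.a, the number $c(T,S)$ depends only on the isomorphism type of $S$, whether $S$ lies in $K$ or in $K'$. Hence
\[
n_T(\widetilde K)-n_T(\widetilde K')=\sum\nolimits_S c(T,S)\big(n_S(K)-n_S(K')\big),
\]
where $S$ runs through the isomorphism types of subgroups of $K$ or $K'$. Any non-zero term provides the required $S$.
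\end{proof}

The next lemma is a finite version of the fact that closed pro-$p$ subgroups of free profinite groups are free pro-$p$. Define
\[
\Phi_0=F_2,\qquad\Phi_{j+1}=[\Phi_j,\Phi_j]\Phi_j^p,\qquad U_j(p)=F_2/\Phi_j.
\]
These are finite $p$-groups, and $U_1(p)=C_p\times C_p$. A finite $p$-group maps onto $U_1(p)$ if and only if it is not cyclic. The group $U_2(p)$ is non-abelian, since it maps onto the non-abelian groups of order $p^3$.

\begin{lem}\label{lem:growth}
Let $T\to S$ be a $p$-step and $j\geq1$. If a Sylow $p$-subgroup of $S$ maps onto $U_j(p)$, then a Sylow $p$-subgroup of $T$ maps onto $U_{j+1}(p)$.
\end{lem}
\begin{proof}
We may assume that $T\subset\widetilde K$ and $S=\pi(T)$. Let $Q$ be a Sylow $p$-subgroup of $T$. Then $P=\pi(Q)$ is a Sylow $p$-subgroup of $S$. Choose an epimorphism $P\to U_j(p)$.

The preimage $F$ of $P$ in $F_r$ is free, so $F\to P\to U_j(p)$ lifts to a homomorphism $F\to U_{j+1}(p)$. The lift sends $R$ into the elementary abelian group $\Phi_j/\Phi_{j+1}$. It therefore factors through $F/[R,R]R^p=\pi^{-1}(P)$, which contains $Q$. The image of $Q$ in $U_{j+1}(p)$ projects onto $U_j(p)$. As $\Phi_j/\Phi_{j+1}$ lies in the Frattini subgroup $\Phi_1/\Phi_{j+1}$, that image is the whole of $U_{j+1}(p)$.
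\end{proof}

\section{Subgroups satisfying a law}

Let $K,K'$ be finite groups of the same order. A \emph{round} is the following operation on the pair $(K,K')$: for each prime $p$ dividing $|K|$ in turn, replace the two current groups by $p$-covers of a common rank. A round preserves equality of the orders, the set of prime divisors, and the non-abelian composition factors of each group. Let $(K_s,K'_s)$ be a pair obtained from $(K,K')$ in $s$ rounds.

\begin{thm}\label{thm:transfer}
Let $w$ be a law and let $\cX$ be a class of finite groups closed under homomorphic images. Suppose that $n_S(K)=n_S(K')$ for all $S\in\cX$ whose Sylow subgroups are all cyclic. Then for all sufficiently large $s$,
\[
n_T(K_s)=n_T(K'_s)\quad\text{for every $T\in\cX$ whose Sylow subgroups satisfy $w$.}
\]
\end{thm}
\begin{proof}
The group $F_2$ contains free groups of every finite rank, so it does not satisfy $w$. By Iwasawa's theorem, for each prime $p$ some finite $p$-quotient of $F_2$ does not satisfy $w$. That $p$-group is a quotient of $U_j(p)$ for all large $j$. Take $s$ so large that, for every prime $p$ dividing $|K|$, the group $U_{s+1}(p)$ does not satisfy $w$.

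Let $T\in\cX$ with $n_T(K_s)\neq n_T(K'_s)$. Repeated use of Lemma \ref{lem:descent} gives a chain of epimorphisms
\begin{equation}\label{eq:chain}
T\longrightarrow\cdots\longrightarrow S,\qquad n_S(K)\neq n_S(K'),
\end{equation}
with one $p$-step for each $p$-cover that was taken. Since $S\in\cX$, it has a non-cyclic Sylow $p$-subgroup for some $p$. This prime divides $|K|$, because $S$ embeds in $K$ or in $K'$.

Now go up the chain from $S$ to $T$. The property that a Sylow $p$-subgroup maps onto $U_j(p)$ passes from the target of any epimorphism to its source. It holds for $S$ with $j=1$. By Lemma \ref{lem:growth}, each of the $s$ steps at the prime $p$ raises $j$ by one. So a Sylow $p$-subgroup of $T$ maps onto $U_{s+1}(p)$, and it does not satisfy $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $K,K'$ from Theorem \ref{thm:base}, and let $\cX$ be the class of finite groups that do not map onto $D_{14}$. For $s$ large, put $G=K_s$ and $H=K'_s$. Then $|G|=|H|$, the group $H$ is solvable, and $G$ maps onto $\PGL_2(7)$. Theorem \ref{thm:transfer} gives (1). If $A$ is as in (2), then (1) applies to every finite quotient of $A$. So (2) follows from \eqref{eq:image}.
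\end{proof}

\begin{cor}\label{cor:inv}
Let $d\geq1$. There are a solvable and a non-solvable finite group of the same order for which all of the following agree:
\begin{enumerate}[\rm (a)]
\item the number of homomorphisms from $A$, and the number of conjugacy classes of such homomorphisms, for every finitely generated nilpotent group $A$ of derived length at most $d$;
\item the number of elements, and of conjugacy classes of elements, of each order;
\item the Euler characteristic of the classifying space in Morava $K$-theory, at every prime and every height $n\geq1$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $w$ be the law defining derived length at most $d$, and take $G,H$ from Theorem \ref{thm:1}.\\
(a) By the orbit counting lemma, $G$ has $h(A\times\Z,G)/|G|$ orbits on $\Hom(A,G)$. Theorem \ref{thm:1}.(2) applies to both $A$ and $A\times\Z$.\\
(b) Apply (a) to the finite cyclic groups and use M\"obius inversion.\\
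(c) By \cite[Theorem B]{HKR}, this Euler characteristic at the prime $p$ is the number of conjugacy classes of commuting $n$-tuples of $p$-elements. Apply (a) to $A=(C_{p^k})^n$ with $k$ large.
\end{proof}

\section{Relation with conjugacy class sizes}\label{sec:classes}

Besides a law, a large centre also restricts the image of a $p$-step.

\begin{lem}\label{lem:centre}
Let $\pi:T\to S$ be a $p$-step and let $z\in Z(T)$. If $p^2$ divides the order of $\pi(z)$, then the Sylow $p$-subgroups of $S$ are cyclic.
\end{lem}
\begin{proof}
Replacing $z$ by its $p$-part, we may assume that $z$ lies in a Sylow $p$-subgroup $Q$ of $T$. Suppose that $P=\pi(Q)$ is not cyclic. It is not generalized quaternion either, since its centre has order at least $p^2$. So there is an $x\in Q$ such that $\pi(x)$ has order $p$ and does not lie in $\langle\pi(z)\rangle$.

The restriction of $\pi$ to the abelian $p$-group $\langle z,x\rangle$ is a $p$-step with non-cyclic image. By Lemma \ref{lem:growth}, this abelian group maps onto $U_2(p)$, which is impossible.
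\end{proof}

\begin{prop}\label{prop:centre}
Let $K,K'$ be groups of the same order type, whose order has the prime divisors $2$, $3$ and $7$ and no others. Let $s\geq1$. Then $n_T(K_s)=n_T(K'_s)$ for every finite group $T$ with a central element $z$ of order divisible by $42^3$.
\end{prop}
\begin{proof}
Suppose not, and form the chain \eqref{eq:chain}. Its first three arrows come from the last round, one for each of the primes $2$, $3$ and $7$. Let $T'$ be the target of the third arrow. The kernel of a $p$-step has exponent dividing $p$. So up to and including $T'$, the images of $z$ have order divisible by $42^2$. By Lemma \ref{lem:centre}, all Sylow subgroups of $T'$ are cyclic.

Let $P$ be a Sylow $p$-subgroup of $T'$, with $p\in\{2,3,7\}$. Its subgroup of order $p$ is central in $T'$. An automorphism of $P$ of order prime to $p$ which fixes this subgroup pointwise is trivial. Hence $P$ is central in its normalizer, and it has a normal complement. It follows that $T'$ is nilpotent, and thus cyclic.

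The last group $S$ of the chain is then cyclic as well. As $K$ and $K'$ have the same order type, this contradicts $n_S(K)\neq n_S(K')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Put $M=42^3$. In $(C_M)^k$ the proportion of elements of order $M$ is at least $1-3\cdot2^{-k}$. Choose $k$ so that this exceeds $1-\varepsilon$. Multiply both groups of Theorem \ref{thm:base} by $(C_M)^k$. By Lemma \ref{lem:hom}.b they remain $\sim_\cZ$-equivalent, so in particular they have the same order type. From this pair construct $G,H$ as in the proof of Theorem \ref{thm:1}, with $s\geq1$. Since $G$ maps onto $(C_M)^k$, we have $|G^\circ|>(1-\varepsilon)|G|$.

Consider the isomorphism types of pairs $(T,z)$, where $T$ is finite and $z\in Z(T)$ has order divisible by $M$. Let $m_{T,z}(G)$ be the number of $g\in G$ with $(C_G(g),g)\cong(T,z)$. Let $i(T,z;S,y)$ be the number of embeddings $T\to S$ that send $z$ to $y$. Sorting the embeddings $T\to G$ by the image of $z$, we find
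\[
|\Aut(T)|\,n_T(G)=\sum\nolimits_{(S,y)}i(T,z;S,y)\,m_{S,y}(G).
\]
The same formula holds for $H$, and by Proposition \ref{prop:centre} the left hand sides agree. The coefficient of $m_{T,z}$ is positive, and all other non-zero terms have $|T|<|S|\leq|G|$. Downward induction on $|T|$ gives $m_{T,z}(G)=m_{T,z}(H)$ for all $(T,z)$.

Summing over $(T,z)$ yields $|G^\circ|=|H^\circ|$. The elements counted by $m_{T,z}(G)$ form $m_{T,z}(G)\,|T|/|G|$ conjugacy classes, and we get the same number for $H$. This provides the bijection.
\end{proof}

\begin{ex}\rm
Theorem \ref{thm:transfer} applies to any two groups of the same order type, with $\cX$ the class of nilpotent groups. Take
\[
K=C_4\times C_4,\qquad K'=Q_8\times C_2.
\]
Both have $3$ involutions and $12$ elements of order $4$, but they have $16$ and $10$ conjugacy classes, respectively. Their $2$-covers of rank $3$ have order $2^{37}$. By Lemma \ref{lem:growth}, every abelian subgroup of either cover has cyclic image. So by Lemma \ref{lem:descent} a single cover already suffices here: the two groups of order $2^{37}$ have the same number of commuting $n$-tuples for every $n$.
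\end{ex}

\appendix
\section{$2$-groups with prescribed power maps}

\begin{lem}\label{lem:app}
Let $V$ be a finite elementary abelian $2$-group, let $a\geq1$ and let $\mu,\mu':V\to\Z_{>0}$. There are finite $2$-groups $P,P'$, epimorphisms $\rho:P\to V$ and $\rho':P'\to V$, and a constant $c>0$ such that:
\begin{enumerate}[\rm (a)]
\item $|P|=|P'|$, and both groups have exponent dividing $2^{a+1}$;
\item for each $v\in V$, the equation $t^{2^a}=1$ has $c\,\mu(v)$ solutions in $\rho^{-1}(v)$ and $c\,\mu'(v)$ solutions in $\rho'^{-1}(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
We write $V$ additively. Let $D$ be the dihedral group of order $2^{a+2}$. Define $\delta:D\to\F_2^2$ by sending two generating reflections to the standard basis vectors. The elements above $(1,1)$ are the rotations of order $2^{a+1}$. All other elements of $D$ have order dividing $2^a$.

Choose a list $v_1,\dots,v_n$ in which $0$ occurs $\mu(0)-1$ times and each $v\neq0$ occurs $\mu(v)$ times. Put
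\[
P_0=\Big\{(x,(g_{ij}))\in\F_2^n\times\prod_{1\leq i<j\leq n}D\;:\;\delta(g_{ij})=(x_i,x_j)\text{ for all }i<j\Big\}.
\]
This group has exponent dividing $2^{a+1}$, and it projects onto $\F_2^n$. Composing the projection with $x\mapsto\sum_i x_iv_i$ gives an epimorphism $P_0\to V$.

An element $t=(x,(g_{ij}))$ satisfies $t^{2^a}=1$ if and only if $x$ has at most one non-zero coordinate. Exactly $\mu(v)$ such vectors $x$ map to $v$. So the number of solutions above $v$ is $2^{-n}|P_0|\,\mu(v)$.

Construct $n'$ and $P'_0$ from $\mu'$ in the same way. Put
\[
P=P_0\times(C_{2^{a+1}})^{n'}\times(C_2)^l,\qquad P'=P'_0\times(C_{2^{a+1}})^{n}\times(C_2)^{l'},
\]
with $l,l'\geq0$ chosen so that $|P|=|P'|$. Define $\rho$ and $\rho'$ through the first factors. Half of the elements of $C_{2^{a+1}}$ and all elements of $C_2$ satisfy $t^{2^a}=1$. Hence (b) holds with $c=2^{-n-n'}|P|$.
\end{proof}

\end{document}
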